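# Optimal clique-based separators for pseudo-disks and geodesic disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the intersection graph of $n$ pseudo-disks, of $n$ non-piercing regions, or of $n$ geodesic disks in the plane. We prove that $G$ has a balanced separator consisting of $O(\sqrt{\alpha(G)})$ cliques, and hence of $O(\sqrt n)$ cliques. We also prove that it has a clique-based separator of weight $O(\sqrt{n\log n})$. Both bounds are optimal. In particular, the $O(\sqrt n)$ weight bound for disks fails for pseudo-disks, even when they are axis-parallel rectangles. The proof starts from the method Keller and Smorodinsky used for conflict-free coloring.

## 1. Introduction

A *clique-based separator* of an $n$-vertex graph is a collection of disjoint cliques whose removal leaves components with at most $\delta n$ vertices, for a fixed $\delta<1$. Its *size* is the number of cliques. Its *weight* is $\sum_C\log(|C|+1)$, with logarithms in base 2. The weight controls the running time of divide-and-conquer algorithms, because a separator of weight $w$ contains at most $2^w$ independent sets.

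De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [2] proved that intersection graphs of convex fat objects in the plane have separators of weight $O(\sqrt n)$. Their proof uses a packing argument that is unavailable for pseudo-disks and geodesic disks. We determine the optimal size and weight for these classes.

### Previous results

De Berg, Kisfaludi-Bak, Monemizadeh and Theocharous [3] and Aronov, de Berg and Theocharous [1] proved the following upper bounds. The known lower bound was $\Omega(\sqrt n)$, from grids.

| Objects | Size | Weight |
|---|---|---|
| Pseudo-disks [3] | $O(n^{2/3})$ | $O(n^{2/3}\log n)$ |
| Polygonal pseudo-disks with $O(n)$ corners in total [3] | $O(\sqrt n)$ | $O(\sqrt n\log n)$ |
| Geodesic disks in a simple polygon [3] | $O(n^{2/3})$ | $O(n^{2/3}\log n)$ |
| General geodesic disks [1] | $O(n^{3/4+\varepsilon})$ | $O(n^{3/4+\varepsilon})$ |
| **All of these (this paper)** | $O(\sqrt n)$ | $O(\sqrt{n\log n})$ |

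Several recent results concern more general classes. Munaro [16] characterized the hereditary classes with strongly sublinear clique-based separators. Filtser, Karol, Le and Lehner [12] found separators made of $\sqrt n\log^{O(1)}n$ stars in induced-minor-free graphs.

Chudnovsky, Codsi, E S and Lokshtanov [8] proved that $K_{t,t}$-induced-minor-free graphs have tree-independence number at most $\sqrt n\log^{O(1)}n$. Our classes exclude no $K_{t,t}$ as an induced minor. However, their method, which combines [9] with separators for sparse induced-minor-free graphs (see [10]), should also give $\sqrt n\log^{O(1)}n$ here. Our results go further and determine both orders of growth up to constant factors.

### Results

A *region* is a compact connected subset of the plane bounded by finitely many disjoint simple closed curves. A family is *non-piercing* if $R\setminus R'$ is connected or empty for all members $R,R'$. As usual, we assume general position: boundaries meet in finitely many points, each a proper crossing of exactly two boundaries. Families of pseudo-disks are non-piercing.

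A *geodesic disk* is a closed ball in a fixed metric on a subset of the plane, where any two points are joined by a shortest path that is an arc in the plane. Examples are polygons with holes, polyhedral terrains and edge-weighted plane graphs. Radii are arbitrary.

Call a graph *disk-like* if it is the intersection graph of a finite non-piercing family or of a finite family of geodesic disks. Given weights $\mu:V\to\mathbb R_{\ge0}$, a set $S$ is *$\mu$-balanced* if every component of $G-S$ has weight at most $\mu(V)/2$.

**Theorem 1.** *Let $G=(V,E)$ be a disk-like graph with $n$ vertices, independence number $\alpha$ and clique number $\omega$. For every $\mu$:*

1. *some $\mu$-balanced set is a union of $O(\sqrt\alpha)$ cliques;*
2. *some $\mu$-balanced set has a partition into cliques of weight $O(\sqrt{n\log(\omega+1)})$.*

*The constants are absolute. The two sets need not be the same.*

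**Theorem 2.** *Fix $\delta<1$. For every $\omega\ge3$ there are arbitrarily large graphs with clique number $\omega$ in which every clique-based separator has weight $\Omega_\delta(\sqrt{n\log\omega})$. For infinitely many $n$, one can take $\log\omega=\Theta(\log n)$. These graphs are intersection graphs of axis-parallel rectangles forming pseudo-disks, and also of geodesic disks.*

Thus, for pseudo-disks and for geodesic disks, the optimal size is $\Theta(\sqrt n)$ and the optimal weight is $\Theta(\sqrt{n\log n})$. Section 7 gives consequences for tree decompositions, independent sets and distance oracles.

### Method

Keller and Smorodinsky [13], building on Pinchasi [17], fix a maximum independent set and record how the other objects meet it in Delaunay-type graphs. These graphs remain planar on *every* subfamily, and this yields conflict-free colorings.

We use the same idea to bound the sum of the independence numbers of many neighborhoods (Lemma 5). We then measure the length of a curve by the independence number of the objects it meets. Lemma 5 shows that the distance layers of the resulting metric have total independence number $O(\alpha)$, although one object may meet many layers. A variant of the Lipton–Tarjan argument [14] finishes the proof.

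We use three external theorems.

- **Hanani–Tutte.** A graph is planar if it has a drawing in which any two edges without a common end cross an even number of times.
- **Raman–Ray [19].** For two non-piercing families $\mathcal B,\mathcal R$, jointly in general position, there is a planar graph on $\mathcal B$ in which the members meeting any given $R\in\mathcal R$ induce a connected subgraph. This extends the planarity statements of [13].
- **Ding–Seymour–Winkler [11], special case.** There is a nondecreasing function $f$ with the following property. Suppose a finite family of nonempty sets has no five members such that every two share an element lying in none of the other three. If it has at most $\nu$ pairwise disjoint members, then some set of at most $f(\nu)$ elements meets every member.

For $A\subseteq V$ we write $\alpha(A)=\alpha(G[A])$. Open and closed neighborhoods are $N(v)$ and $N[v]$. The empty graph counts as connected. We do not optimize constants.

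## 2. Planarity facts

### Models

A *model* of $G$ is a plane graph $H$ with nonempty connected vertex sets $R_v\subseteq V(H)$, $v\in V$, such that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$.

For non-piercing regions, let $H$ be the dual graph of the arrangement of boundaries. Let $R_v$ be the set of faces inside $v$.

Geodesic disks with centers $p_u,p_v$ and radii $r_u,r_v$ intersect exactly when $d(p_u,p_v)\le r_u+r_v$. We may therefore replace the space by a finite weighted plane graph that preserves the distances between centers.

To build it, insert shortest paths between centers one at a time. For each old edge $e$ in turn, replace the part of the new path between its first and last points on $e$ by the corresponding subarc of $e$. Old edges are shortest paths, so the new path remains shortest. It ends up consisting of finitely many old subarcs and finitely many arcs internally disjoint from the old graph. The union is thus a finite plane graph $H$.

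Subdivide $H$ so that all centers are vertices and any two intersecting balls of $H$ share a vertex. Let $R_v$ be the set of vertices within distance $r_v$ of $p_v$. From now on, geodesic disks are balls in such a graph.

For $Z\subseteq V(H)$, put
$$M(Z)=\{v\in V:R_v\cap Z\ne\emptyset\}.$$
For a single vertex $z$, the set $M(z)$ is a clique. Let $\tau(A)$ be the least $|Z|$ with $A\subseteq M(Z)$.

**Lemma 3.** *Every disk-like graph has the following properties.*

- **(P1)** *For every $X\subseteq V$ there is a planar graph $\Gamma$ on $X$ in which $N(u)\cap X$ is connected for all $u\in V\setminus X$.*
- **(P2)** *Every induced bipartite subgraph is planar.*

*Proof for non-piercing regions.* (P1) is the Raman–Ray theorem. For (P2) we use the drawing argument of [13], with the following parity observation from [6].

Let $P$ be a curve in a region $u$ with ends outside $v$, and let $Q$ be a curve in $v$ with ends outside $u$. Take all curves in general position. Close $P$ by a curve in $u\setminus v$, and close $Q$ by a curve in $v\setminus u$. This adds no crossings between the two. Two closed curves cross evenly, so $P$ and $Q$ cross evenly.

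Now take a subfamily with bipartite intersection graph. A region contained in another has degree one, and we may discard it. Each remaining region $u$ is connected and has pairwise disjoint closed neighbors, none containing it. So it has a point $x_u$ in no other region.

For each edge $uv$, choose $y_{uv}\in u\cap v$. This point lies in no third region. Draw the edge from $x_u$ to $y_{uv}$ inside $u$, and then to $x_v$ inside $v$. For two edges without a common end, the parity observation applies to each of the four pairs of halves. Hanani–Tutte gives planarity.

*Proof for geodesic disks.* We use the standard Voronoi contraction (compare [4, 5]). Assume $X\neq\emptyset$, and put $g_x(z)=d(z,p_x)-r_x$. The *owner* of $z\in V(H)$ is the $x\in X$ minimizing $g_x(z)$, with ties broken by a fixed order.

If $x$ owns $z$, the triangle inequality shows that $x$ owns every vertex on a shortest path from $z$ to $p_x$. So each nonempty cell is connected and contains its center. Contract these cells. Attach each $x$ that owns nothing as a leaf to the owner of $p_x$. This gives a planar graph $\Gamma$ on $X$.

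Let $u\in V$ and $x\in N(u)\cap X$. If $x'$ owns a vertex $z$ on a shortest $p_x$–$p_u$ path, then
$$g_{x'}(p_u)\le g_{x'}(z)+d(z,p_u)\le g_x(z)+d(z,p_u)=g_x(p_u)\le r_u. \tag{1}$$
Hence $x'\in N[u]$. It follows that $x$ is connected in $\Gamma$, within $N[u]\cap X$, to the owner of $p_u$. This proves (P1).

Suppose $G[X]$ is bipartite and $xy$ is one of its edges. By (1), all owners on a shortest $p_x$–$p_y$ path lie in $N[x]\cap N[y]\cap X=\{x,y\}$. If both occur, their cells are adjacent. If only one occurs, the other was attached to it as a leaf. Thus $G[X]\subseteq\Gamma$, proving (P2). ∎

**Lemma 4.** *For every $A\subseteq V$ we have $\tau(A)\le f(\alpha(A))$.*

*Proof.* Suppose five sets $R_{v_1},\dots,R_{v_5}$ have, for each pair $i<j$, a vertex $z_{ij}$ lying in exactly those two. Add ten objects: tiny disks inside the faces $z_{ij}$, or balls of radius zero at the vertices $z_{ij}$. The enlarged graph is disk-like. Applying (P1) to $X=\{v_1,\dots,v_5\}$ gives a planar $K_5$, which is impossible. The Ding–Seymour–Winkler theorem therefore applies. ∎

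## 3. The neighborhood inequality

Throughout Sections 3–5, $G$ is disk-like and $c=2^{27}$.

**Lemma 5.** *For every independent set $I\subseteq V$ and every $Y\subseteq V$,*
$$\sum_{v\in I}\alpha(N[v]\cap Y)\le c\,\bigl(|I|+\alpha(Y)\bigr).$$

The case where $I$ is a maximum independent set of a pseudo-disk family $Y$ is essentially Pinchasi's theorem [17], and our final count follows his. We need $I$ and $Y$ to be unrelated.

*Proof.* Let $B$ be a maximum independent subset of $Y$, and put $X=I\cup B$. For $v\in I$, let $J_v$ be a maximum independent subset of $(N(v)\cap Y)\setminus X$. By (P2), $G[X]$ is planar, so $\sum_{v\in I}|N[v]\cap X|\le4|X|$. Hence
$$\sum_{v\in I}\alpha(N[v]\cap Y)\le4|X|+\sum_{v\in I}|J_v|. \tag{2}$$

*Sampling.* In the style of Clarkson and Shor, choose four independent, uniformly random subsets $X_1,\dots,X_4$ of $X$. Let $\Gamma_j$ be a graph given by (P1) for $X_j$, chosen as a function of $X_j$. For $v\in I$, let $W_v$ consist of $v$ and its neighbors in $\Gamma_1,\dots,\Gamma_4$. Each $\Gamma_j$ has degree sum at most $6|X|$, so
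$$\sum_{v\in I}|W_v|\le25|X|. \tag{3}$$

Call a pair $(v,u)$ with $u\in J_v$ *good* if
$$|N(u)\cap W_v|\ge t,\qquad\text{where } t=\min\{5,|N(u)\cap X|\}.$$

We claim that each pair is good with probability at least $2^{-20}$. Let $F_j$ consist of $v$ and those vertices of $N(u)$ adjacent to $v$ in one of $\Gamma_1,\dots,\Gamma_j$. Thus $F_0=\{v\}$.

Condition on $X_1,\dots,X_{j-1}$ and suppose $|F_{j-1}|<t$. Choose $x\in(N(u)\cap X)\setminus F_{j-1}$. With probability at least $2^{-5}$,
$$X_j\cap(F_{j-1}\cup\{x\})=\{v,x\}.$$
In this event, $N(u)\cap X_j$ is connected in $\Gamma_j$ and contains both $v$ and $x$. So it contains a $\Gamma_j$-neighbor of $v$, which lies outside $F_{j-1}$. Therefore $|F_j|>|F_{j-1}|$. At most four increases are needed, which proves the claim.

Fix an outcome in which at least a $2^{-20}$ fraction of the pairs are good.

*Counting.* Fix $v\in I$. If $(v,u)$ is good, at least one of the following holds:

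- (a) $N(u)\cap X\subseteq W_v$;
- (b) $u$ has at least three neighbors in $W_v\cap I$;
- (c) $u$ has at least three neighbors in $W_v\setminus I$.

Let $J$ be the set of $u\in J_v$ satisfying (a). Then $(B\setminus W_v)\cup J$ is an independent subset of $Y$. Since $B$ is maximum, $|J|\le|W_v|$.

Next let $U$ be either $W_v\cap I$ or $W_v\setminus I$. Both are independent. Let $J'$ be the set of $u\in J_v$ with at least three neighbors in $U$. By (P2), $G[J'\cup U]$ is planar and bipartite. Hence $3|J'|\le2(|J'|+|U|)$, so $|J'|\le2|U|$.

Thus $v$ belongs to at most $3|W_v|$ good pairs. By (3), $\sum_v|J_v|\le75\cdot2^{20}|X|$. Substituting into (2) proves the lemma. ∎

Applying Lemma 5 to a maximum independent subset of $Y$ shows that every nonempty $Y$ contains a vertex $v$ with $\alpha(N[v]\cap Y)\le2c$. By repeatedly removing such a vertex, we order $V$ so that
$$\alpha(N^+[v])\le2c\quad\text{for all }v,$$
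where $N^+[v]$ consists of $v$ and its later neighbors. Write $N^+[I]=\bigcup_{v\in I}N^+[v]$.

For $A\subseteq V$, let $I(A)$ be the independent set obtained by scanning $A$ greedily in this order. Then
$$A\subseteq N^+[I(A)],\qquad \alpha(A)\le2c\,|I(A)|,\qquad \tau(A)\le f(2c)\,\alpha(A). \tag{4}$$
The last inequality follows by applying Lemma 4 to each $N^+[v]$ with $v\in I(A)$. Such linear piercing bounds were already known for pseudo-disks [7, 18] and for balls in planar graphs [4].

## 4. A general separator theorem

Fix arbitrary sets $V_1,\dots,V_L\subseteq V$, with $L\ge1$, and define
$$\varphi(A)=\sum_{s=1}^L\alpha(A\cap V_s).$$
This function is monotone and subadditive, and $\varphi(A)\le L\alpha(A)$. It is additive over disjoint sets with no edges between them. Summing Lemma 5 over the sets $Y\cap V_s$ gives, for independent $I$,
$$\sum_{v\in I}\varphi(N[v]\cap Y)\le c\,\bigl(L|I|+\varphi(Y)\bigr). \tag{5}$$

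Put $K=11c$.

**Theorem 6.** *For every $\mu$ and every integer $k\ge1$, there is a $\mu$-balanced set $S$ with*
$$\varphi(S)\le\frac{6\varphi(V)}k+6KLk.$$

Delete loops and parallel copies of edges from $H$. Then add edges, and dummy vertices if necessary, to make it a triangulation with at least four vertices. The sets $R_v$ are unchanged.

### Layers

Call a path $P$ in $H$ *cheap* if $\varphi(M(P))\le KL$. Subpaths of cheap paths are cheap. Every edge $zz'$ is cheap, because $M(z)$ and $M(z')$ are cliques.

Fix a root $o\in V(H)$. The *level* $\ell(z)$ is the least number of cheap paths whose concatenation is a walk from $o$ to $z$, with $\ell(o)=0$. The levels of any two vertices on a cheap path differ by at most one. For $i\in\mathbb Z$, put
$$Z_i=\{z:\ell(z)=i\},\qquad A_i=M(Z_i).$$

**Lemma 7.** $\displaystyle\sum_i\varphi(A_i)\le6\varphi(V)$.

*Proof.* Let $A_i'$ be the set of $v\in A_i$ for which all vertices of $R_v$ have levels in $[i-1,i+1]$. Put $A_i''=A_i\setminus A_i'$.

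If $|i-j|\ge3$, the sets $A_i'$ and $A_j'$ are disjoint and have no edges between them. Splitting the indices modulo 3 gives
$$\sum_i\varphi(A_i')\le3\varphi(V).$$

Now fix $i$. Let $I$ be a maximum independent subset of $A_i''$, and put $Y=A_{i-2}\cup\dots\cup A_{i+2}$. For each $v\in I$, the connected set $R_v$ contains a path $P$ from level $i$ to level $i-2$ or $i+2$ that stays within levels $[i-2,i+2]$.

The levels of its ends differ by two, so $P$ is not cheap. Also $M(P)\subseteq N[v]\cap Y$. By (5),
$$KL|I|\le\sum_{v\in I}\varphi(N[v]\cap Y)\le cL|I|+c\,\varphi(Y).$$
Since $K=11c$, this gives
$$\varphi(A_i'')\le L|I|\le\frac1{10}\sum_{j=i-2}^{i+2}\varphi(A_j).$$

The finite sum $T=\sum_i\varphi(A_i)$ therefore satisfies $T\le3\varphi(V)+T/2$. ∎

### Three walks

Optimal walks from $o$ need not form a tree, so we cannot use fundamental cycles directly. The following replacement uses a mod 2 filling argument of the kind introduced by Gromov.

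**Lemma 8.** *Give the vertices of $H$ nonnegative weights. For each $z$, let $P_z$ be any walk from $o$ to $z$. Then some face $xyz$ has the property that every component of $H-V(P_x\cup P_y\cup P_z)$ has at most half the total weight.*

*Proof.* Suppose instead that every face $\Delta$ leaves a *heavy* component $C_\Delta$, meaning one with more than half the weight. For each edge $e=xy$, the graph $H-V(P_x\cup P_y)$ then has a unique heavy component $C_e$. It contains $C_\Delta$ for both faces $\Delta$ at $e$.

Add edge sets and face sets modulo 2. The closed walk formed by $P_x$, $e$ and $P_y$ gives an edge set $\gamma_e$ with all degrees even. So $\gamma_e$ is the boundary of exactly two complementary sets of faces.

No edge of $\gamma_e$ touches the connected set $C_e$. Hence all faces incident with vertices of $C_e$ lie in one of these two sets. Let $D_e$ be the other.

If $\Delta$ has edges $e_1,e_2,e_3$, then $\gamma_{e_1}+\gamma_{e_2}+\gamma_{e_3}$ is the boundary of $\Delta$. Thus
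$$D_{e_1}+D_{e_2}+D_{e_3}+\{\Delta\}$$
has empty boundary, so it contains either all faces or none. It contains no face incident with a vertex of $C_\Delta$, so it is empty.

Sum these identities over all faces. Each $D_e$ occurs twice and cancels. We conclude that the set of all faces is empty, a contradiction. ∎

### Proof of Theorem 6

Move each weight $\mu(v)$ to one vertex of $R_v$. Choose a median level $m$, so that the levels below $m$ and the levels above $m$ each carry at most half the weight. By Lemma 7 there are $i\in[m-k,m-1]$ and $j\in[m+1,m+k]$ with
$$\varphi(A_i)+\varphi(A_j)\le6\varphi(V)/k.$$

For each $z$, let $P_z$ be a concatenation of $\ell(z)$ cheap paths from $o$ to $z$. By minimality, its $q$-th piece starts at level $q-1$ and ends at level $q$. Each vertex of that piece is within one level of both ends, so it has level $q-1$ or $q$. Only the pieces with $i<q\le j$ can therefore meet the levels strictly between $i$ and $j$. There are at most $2k$ of them.

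Take a face $xyz$ from Lemma 8, and put
$$Z=Z_i\cup Z_j\cup\{w\in V(P_x\cup P_y\cup P_z):i<\ell(w)<j\},\qquad S=M(Z).$$
The third part of $Z$ is covered by at most $6k$ cheap paths. This gives the stated bound on $\varphi(S)$.

A component of $H-Z$ lies entirely below level $i$, entirely above level $j$, or entirely between them. In the first two cases it has at most half the weight by the choice of $m$. In the third it avoids the three walks, and Lemma 8 gives the same bound.

Finally, for any component $C$ of $G-S$, the set $\bigcup_{v\in C}R_v$ is connected in $H-Z$. Hence $\mu(C)\le\mu(V)/2$. ∎

## 5. Proof of Theorem 1

**Size.** Apply Theorem 6 with $L=1$, $V_1=V$ and $k=\lceil\sqrt\alpha\rceil$. Then $\alpha(S)=O(\sqrt\alpha)$. By (4), $S$ is a union of $O(\sqrt\alpha)$ cliques.

**Weight.** Partition $V$ greedily. At each step, choose $z\in V(H)$ for which $M(z)$ has the most remaining vertices, and remove those vertices. The sizes of the removed cliques are nonincreasing.

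Let $V_s$ be the union of the removed cliques of size at least $2^{s-1}$, and put $L=\lfloor\log\omega\rfloor+1$. The sets $V_s$ are nested, and they are empty for $s>L$. Since $\alpha(V_s)\le n/2^{s-1}$, we have $\varphi(V)\le2n$. Theorem 6 with $k=\lceil\sqrt{n/L}\rceil$ gives a $\mu$-balanced set $S$ with
$$\varphi(S)=O(\sqrt{nL}).$$

It remains to show that every $A\subseteq V$ has a clique partition of weight $O(\varphi(A))$. Let $\mathcal D=\{1,2,4,\dots\}\cap[1,L]$. The sets $T_s=V_s\setminus V_{2s}$, for $s\in\mathcal D$, partition $V$.

By the greedy rule, $|M(z)\cap T_s|<2^{2s-1}$ for every $z$. By (4), we can therefore partition $A\cap T_s$ into at most $f(2c)\,\alpha(A\cap V_s)$ cliques, each of weight at most $2s$. Because the $V_s$ are nested,
$$\sum_{s\in\mathcal D}s\,\alpha(A\cap V_s)\le2\sum_{s\in\mathcal D}\ \sum_{s/2<r\le s}\alpha(A\cap V_r)\le2\varphi(A). \tag{6}$$
The total weight is at most $4f(2c)\,\varphi(A)$. ∎

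## 6. Proof of Theorem 2

Let $q=\omega-2$ and $\lambda=\log(q+1)\ge1$. Take an integer $a\ge\max\{q,2\}$ and put $b=\lceil a\lambda\rceil$.

Start with the grid having $a$ rows and $b$ columns, and subdivide every edge once. Let $X_i$ consist of the original vertices of row $i$ and all their neighbors, so $|X_i|\le4b$. For each $i$, add a clique $Q_i$ of size $q$ and join it completely to $X_i$. The resulting graph has clique number $q+2$, and $ab\le n\le4ab$.

**Representation by rectangles.**

- Represent the original vertex in row $i$ and column $j$ by the square of side 4 centered at $(10j,10i)$.
- Represent a subdivision vertex by a rectangle of thickness 1 centered along its grid edge, ending at distance 1 from both ends of the edge.
- Represent $Q_i$ by the rectangles $[-\rho,10b+10+\rho]\times[10i-\rho,10i+\rho]$, for $q$ distinct values $\rho\in(3,4)$.

These rectangles have the required intersection graph. Any two boundaries are disjoint or cross exactly twice.

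**Representation by geodesic disks.** Give horizontal grid edges length 1 and vertical edges length $4b$.

- Put a ball of radius $1/4$ at each original vertex.
- Put a ball of radius $h/2-1/4$ at the midpoint of each edge of length $h$.
- Represent $Q_i$ by $q$ balls of radius $b$ centered at the first vertex of row $i$.

The criterion $d(p_u,p_v)\le r_u+r_v$ gives exactly the required adjacencies.

**Lower bound.** Consider a clique-based separator of weight $w$, with union $S$. Suppose $w<b/2$. It has at most $w$ nonempty cliques, each containing at most two vertices of the subdivided grid. So some subdivided column avoids $S$.

Let $C^*$ be the component of $G-S$ containing this column. Whenever $Q_i\not\subseteq S$, the component $C^*$ contains all of $(X_i\cup Q_i)\setminus S$.

A clique meets at most one $Q_i$. Cliques covering $Q_i$ have total weight at least $\lambda$, because $\prod(|C|+1)\ge1+\sum|C|$. Hence at most $w/\lambda$ of the $Q_i$ are contained in $S$.

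Every clique has at most $q+2\le3b$ vertices, and $x/\log(x+1)$ is increasing. Hence $|S|\le3bw/\lambda$. It follows that
$$(1-\delta)ab\le n-|C^*|\le|S|+\frac{4bw}\lambda\le\frac{7bw}\lambda.$$

In all cases, then,
$$w\ge\min\Bigl\{\frac b2,\ \frac{(1-\delta)a\lambda}7\Bigr\}.$$
Since $n\le8a^2\lambda$, this is $\Omega_\delta(\sqrt{n\lambda})$. Taking $a=q$ makes $\lambda=\Theta(\log n)$. ∎

## 7. Consequences

The *tree-independence number* is the least $t$ for which there is a tree decomposition whose bags all have independence number at most $t$.

**Corollary 9.** *Disk-like graphs have tree-independence number $O(\sqrt\alpha)$.*

*Proof.* We use the standard recursion. Let the integer $s=O(\sqrt\alpha)$ bound the number of cliques in Theorem 1(1) for all induced subgraphs. We show that any $W$ with $\alpha(W)\le4s$ lies in a bag of a decomposition whose bags have independence number at most $5s+1$. Induct on $|V\setminus W|$, over all induced subgraphs.

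If $\alpha(V)\le4s+1$, use one bag. Otherwise enlarge $W$ to $W'$ with $\alpha(W')=4s+1$. Let $I$ be a maximum independent subset of $W'$, and let $S$ be balanced for the indicator of $I$, with $\alpha(S)\le s$.

For each component $C$ of $G-S$, the choice of $I$ gives $\alpha(W'\cap C)\le|I\cap(C\cup S)|\le3s$. Apply induction to $G[C\cup S]$ and $(W'\cap C)\cup S$. Attach the resulting decompositions to the bag $W'\cup S$. ∎

Given a planar representation, the Voronoi method of Marx and Pilipczuk [15] solves Maximum Weight Independent Set in time $n^{O(\sqrt\alpha)}\le2^{O(\sqrt n\log n)}$, up to a polynomial in the size of the representation. Part 1 below removes the need for a representation. Part 2 improves the exponent.

**Corollary 10.** *Maximum Weight Independent Set on disk-like graphs can be solved*

1. *in time $n^{O(\sqrt\alpha)}$, given only the graph;*
2. *in time $2^{O(\sqrt{n\log n})}|V(H)|^{O(1)}$, given the model of Section 2.*

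*Proof.* The order of Section 3 can be computed in polynomial time, since $c$ is constant. Both algorithms find a separator $S$, enumerate its independent subsets $J$, and recurse on $C\setminus N(J)$ for each component $C$ of $G-S$.

(1) Put $I_0=I(V)$, so $|I_0|\ge\alpha/(2c)$. Enumerate sets $I$ by increasing size until $S=N^+[I]$ is balanced for the indicator of $I_0$. By Theorem 1 and (4), this happens with $|I|=O(\sqrt\alpha)$. Hence $\alpha(S)=O(\sqrt\alpha)$.

Each component $C$ satisfies
$$\alpha(C)\le\alpha-|I_0\setminus(C\cup S)|\le\Bigl(1-\frac1{4c}\Bigr)\alpha+O(\sqrt\alpha).$$
So the independence number falls geometrically until it is bounded, at which point we use exhaustive search. The total time is $n^{O(\sqrt\alpha)}$.

(2) Use the sets $T_s$ of Section 5. By (4) and (6), the efficiently computable quantity
$$\psi(A)=\sum_{s\in\mathcal D}s\,|I(A\cap T_s)|$$
satisfies $\psi(A)/2\le\varphi(A)\le4c\,\psi(A)$.

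A *container* is a set $\bigcup_{s\in\mathcal D}(N^+[I_s]\cap T_s)$, where $I_s\subseteq T_s$ and $\sum_s s|I_s|\le2KL$. There are $n^{O(L)}$ containers, each with $\varphi\le8cKL$. Every $A$ with $\varphi(A)\le KL$ lies in one of them: take $I_s=I(A\cap T_s)$.

Redefine a path $P$ to be cheap if $M(P)$ lies in a container. Section 4 uses only three facts about cheapness, and all still hold:

- subpaths of cheap paths are cheap;
- paths with $\varphi(M(P))\le KL$ are cheap;
- cheap paths have $\varphi(M(P))=O(L)$.

For each container $U$, compute the components of $H[\{z:M(z)\subseteq U\}]$. This yields all levels and the walks $P_z$. Try all pairs $i<j$ and all faces in the proof of Theorem 6, with unit vertex weights. Keep the balanced set $S$ minimizing $\psi(S)$. This takes time $n^{O(\log n)}|V(H)|^{O(1)}$.

By Section 5, $S$ has a clique partition of weight $O(\sqrt{n\log n})$. It therefore has $2^{O(\sqrt{n\log n})}$ independent subsets, which backtracking enumerates with polynomial delay. Subproblem sizes halve at each step, which gives the bound. ∎

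Aronov, de Berg and Theocharous [1] gave a hop-distance oracle for geodesic disk graphs with additive error one, space $O(n^{7/4+\varepsilon})$ and query time $O(n^{3/4+\varepsilon})$. Their construction with our separator gives the following.

**Corollary 11.** *Every disk-like graph has a hop-distance oracle with additive error one, space $O(n^{3/2})$ and query time $O(\sqrt n)$.*

*Proof.* Separate recursively by Theorem 1(1), with unit weights. At each step, store the distance in the current subgraph from each vertex to each separator clique. Each vertex stores $O(\sqrt n)$ numbers in total.

For a query $u,v$, return the minimum of $d(u,C)+d(v,C)+1$ over the cliques $C$ stored by both. Every candidate is at least $d_G(u,v)$. At the first step whose separator meets a fixed shortest $u$–$v$ path, some candidate is at most $d_G(u,v)+1$. ∎

We do not settle whether Independent Set on pseudo-disk graphs can be solved in time $2^{O(\sqrt n)}$. Theorem 2 shows that a bound on separator weight alone cannot give such an algorithm.
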